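\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Hh}{\mathscr{H}}
\newcommand{\Ll}{\mathfrak{L}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[An interval of singular level sets]{Weighted least gradient functions with an interval of singular level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

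\begin{abstract}
The level sets of a minimizer of the weighted least gradient problem
\[
\inf\left\{\int_{\Omega}\a(z)|Du|:\ u\in BV(\Omega),\ u|_{\partial\Omega}=g\right\}
\]
are area-minimizing hypersurfaces in a conformally flat metric. We show that the analogue of Sard's theorem fails for them. For every $k\geq 2$ and $n\geq k+12$ we construct a weight of class $C^k$ on the unit ball of $\R^n$, arbitrarily close to $1$, such that for a quadratic boundary datum every level set in an interval of levels is singular. The singular set of each of these level sets can be made to have dimension at least any given number below $n-11-k$. Generic regularity for the Plateau problem in dimensions $n\leq 11$ is proved by finding a smooth member in a one-parameter family of disjoint minimizers. Our examples show that such a member need not exist if the metric has fewer than $n-11$ derivatives. The proof combines a Whitney-type construction along the axis of the Simons cylinder with a fixed point argument that selects the weight at all scales at once.
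\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the regularity of the level sets of minimizers to
\begin{equation}\label{aLGP}\tag{$\a$\,LGP}
\inf\left\{\int_{\Omega}\a(z)|Du|:\ u\in BV(\Omega),\ u|_{\partial\Omega}=g\right\},
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain, $g\in C(\partial\Omega)$, and $\a$ is a positive weight. The superlevel sets of a minimizer minimize the weighted perimeter $\P_\a(E,U)=\int_U\a\,|D\chi_E|$, so their boundaries are area-minimizing hypersurfaces for the metric $\a^{2/(n-1)}\delta_{ij}$. For smooth weights these hypersurfaces are smooth when $n\leq7$, and they can be singular when $n\geq8$ \cite{BDG}. Sard's theorem suggests that singular levels should be exceptional. We show that in high dimensions they can fill an interval.

Sternberg, Williams and Ziemer \cite{SWZ} proved that for $\a\equiv1$, under a mean convexity condition on $\partial\Omega$, the problem has a unique continuous solution. Jerrard, Moradifam and Nachman \cite{JMN} obtained existence for continuous weights, uniqueness for $C^{1,1}$ weights, and continuity for such weights when $n\leq7$. Zuniga \cite{Z} proved continuity in every dimension for $C^2$ weights. He used Simon's strict maximum principle \cite{Si87} to show that distinct level sets stay apart even where they are singular. We refer to \cite{GM} for a general account. These results leave open how many of the level sets are singular.

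The same question underlies the work on generic regularity of area-minimizing hypersurfaces. Hardt and Simon \cite{HS} showed that singularities in $\R^8$ disappear when the boundary is pushed to one side, and Smale \cite{Sm} proved a version for perturbations of the metric. Chodosh, Mantoulidis and Schulze \cite{CMS1,CMS2} reached dimensions $9$ and $10$. Together with Wang \cite{CMSW} they reached dimension $11$, and they showed that for $n\geq12$ the singular set generically has dimension less than $n-11$. For the Plateau problem the method is to move the boundary monotonically with positive speed, and to prove that most of the resulting disjoint minimizers have small singular sets. The level sets of a least gradient function form just such a family, near a regular value of a smooth boundary datum. A Sard theorem for these families in all dimensions would therefore give generic regularity for the Plateau problem. In the opposite direction, Simon \cite{Si23} perturbed the Euclidean metric so as to prescribe the singular set of a single stable minimal hypersurface; see Liu \cite{Liu} for the minimizing property. To our knowledge, no family of the above kind was known, for any metric of class $C^2$, whose singular members have positive measure.

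\smallskip

We turn to the precise statement. Write points of $\R^n$ as
\[
z=(x,y)=(x',x'',y)\in\R^4\times\R^4\times\R^{n-8}.
\]
From now on $\Omega=B_1$ is the open unit ball, and
\[
g(z):=|x'|^2-|x''|^2,\qquad \Cc:=\{g=0\}.
\]
Thus $\Cc$ is the product of the Simons cone with $\R^{n-8}$. We call $\{x=0\}$ the \emph{axis}. For $t\in(-1,1)$ consider the Plateau problem
\begin{equation}\label{start}\tag{$\star_t$}
\inf\big\{\P_\a(E,B_2):\ E\setminus\bar\Omega=\{g>t\}\setminus\bar\Omega\big\}.
\end{equation}
The only critical values of $g|_{\partial\Omega}$ are $0$ and $\pm1$. For $0<|t|<1$ the prescribed boundaries $\{g=t\}\cap\partial\Omega$ are therefore analytic, and they move with positive speed.

\begin{thm}\label{thm:main}
Let $n\geq12$. Suppose that the integer $k\geq0$ and the numbers $\alpha\in[0,1)$ and $s\geq0$ satisfy
\[
k+\alpha+s<n-11.
\]
For every $\gamma>0$ there are $t_0>0$ and a positive weight $\a\in C^{k,\alpha}(\R^n)$ with the following properties.
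\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item $\|\a-1\|_{C^{k,\alpha}}<\gamma$, $\a=1$ outside $B_{1/4}$, and $\a$ is $C^\infty$ outside a Cantor set contained in the axis.
\item For every $t\in[-t_0,t_0]$, every solution $E$ of \eqref{start} is singular. More precisely, there is a compact set $K_E\subset\partial E\cap B_{1/4}$ with $\Hh^s(K_E)>0$, at each point of which $\Cc$ is the unique tangent cone of $\partial E$.
\end{enumerate}
\end{thm}

The main case is $k\geq2$. There the strict maximum principle applies, so different levels cannot share a singular point. In particular, the next corollary applies to the class of weights of \cite{Z} in every dimension $n\geq14$.

\begin{cor}\label{cor:LGP}
Let $k\geq2$ and $n\geq k+12$. There is a positive weight $\a\in C^k(\bar\Omega)$, arbitrarily close to $1$, for which the unique minimizer $u\in C(\bar\Omega)$ of \eqref{aLGP} has the following property: $\partial\{u\geq t\}$ is singular in $\Omega$ for all $t$ in an interval. For the same weight there is a nonconstant datum $\tilde g\in C^\infty(\partial\Omega)$ for which this holds at every level in $(\min\tilde g,\max\tilde g)$.
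\end{cor}

There is also a consequence for smooth weights: one cannot find even a single level with a curvature bound that depends only on $n-12$ derivatives of the metric. We denote by $A$ the second fundamental form, with $|A|=\infty$ at singular points.

\begin{cor}\label{cor:smooth}
Let $n\geq12$ and $\gamma>0$. There are $t_0>0$ and positive weights $\a_j\in C^\infty(\R^n)$ with $\|\a_j-1\|_{C^{n-12}}<\gamma$ such that
\[
\sup_{\partial E\cap B_{1/2}}|A|\geq j
\]
whenever $|t|\leq t_0$ and $E$ solves \eqref{start} for the weight $\a_j$.
\end{cor}

Theorem~\ref{thm:main} is an analogue of Whitney's example \cite{W}, which shows that Sard's theorem needs more derivatives as the dimension grows. It does not disprove generic regularity for smooth metrics, nor for arbitrary perturbations of the boundary. We do not know whether $\max\{2,n-11\}$ derivatives of the weight suffice for almost every level to be smooth.

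\smallskip

The number $n-11$ arises from the following count. To first order, an $SO(4)\times SO(4)$-invariant minimal hypersurface close to $\Cc$ is the graph of $|x|^{-2}h$, where the \emph{profile} $h$ is a harmonic function on $\R^3\times\R^{n-8}$. The profiles of disjoint hypersurfaces are ordered. By Harnack's inequality, they fall into $O(1/\theta)$ classes of diameter $\theta$. The axis has room for about $\lambda^{8-n}$ disjoint balls of radius $\lambda$. We assign a ball to each class, and we change the weight around that ball so as to cancel the profile of the class inside it. After rescaling, the hypersurfaces of the class are closer to $\Cc$ by a factor $\theta\lambda^{-3}$, and we can repeat the procedure. The choice $\theta=\lambda^{3+\kappa}$ yields a weight with almost $\kappa$ derivatives, and there are enough balls if $3+\kappa<n-8$.

The obstacle to this plan is that the problem is nonlinear. Each change of the weight moves all the hypersurfaces at all scales and spoils the earlier cancellations, and we have no estimate for the dependence of a singular minimizer on the weight. We avoid such estimates by choosing all the corrections simultaneously, as a fixed point.

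Several tools are borrowed. Our barrier is a variant of the sub-calibration of De Philippis and Paolini \cite{DP}. The use of barriers to rule out concentration along the axis of a cylindrical cone comes from Sz\'ekelyhidi \cite{Sz}; see also \cite{ES}. The description of Jacobi fields on cylinders by weighted harmonic functions appears in Simon \cite{Si21}. The selection argument in \S\ref{sec:fixed} is that of Browder \cite{Br}. We prove the versions that we need.

\smallskip

Section~\ref{sec:prelim} fixes notation, and \S\ref{sec:plateau} collects the properties of \eqref{start}. In \S\ref{sec:cone} we show that minimizers close to $\Cc$ have harmonic profiles, and that these profiles are almost ordered. The weight is constructed in \S\ref{sec:weight}. Theorem~\ref{thm:main} and its corollaries are proved in \S\ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:prelim}

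We put $\ell:=n-8$ and $r:=|x|$. The open ball of center $p$ and radius $\sigma$ is $B_\sigma(p)$, and $\Hh^s$ is Hausdorff measure. A \emph{weight} is a positive continuous function. A set $E$ is \emph{$\a$-minimizing} in a bounded open set $U$ if $\P_\a(E,U)\leq\P_\a(F,U)$ whenever $E\Delta F\subset\subset U$. We represent such a set by the open set of points having a neighborhood contained in $E$ up to a null set, and $\partial E$ denotes the support of $D\chi_E$. A connected set that misses $\partial E$ is then either contained in $E$ or disjoint from it. A set or function is \emph{invariant} if it is preserved by the action of $SO(4)\times SO(4)$ on $(x',x'')$.

We use three standard facts; see \cite{Gi,Si83,SS} and \cite[\S2]{JMN}.
\begin{enumerate}[label={\rm(P\arabic*)},leftmargin=*]
\item\label{P1} $\P_\a(E\cup F,U)+\P_\a(E\cap F,U)\leq\P_\a(E,U)+\P_\a(F,U)$.
\item\label{P2} Suppose $E_j$ is $\a_j$-minimizing in $U$, the $\a_j$ converge locally uniformly to a weight $\a$, and $E_j\to E$ in $L^1_{loc}(U)$. Then $E$ is $\a$-minimizing and $\partial E_j\to\partial E$ locally in the Hausdorff sense. In particular, blow-ups of $\a$-minimizing sets minimize the ordinary perimeter.
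\item\label{P3} If in addition $\a_j\to\a$ in $C^\infty$ near a point where $\partial E$ is smooth, then near this point the $\partial E_j$ are, for large $j$, smooth graphs over $\partial E$ that tend to zero in $C^{1,\beta}$ for some $\beta>0$.
\end{enumerate}

For a $C^2$ function $F$ with $\nabla F\neq0$, the mean curvature of its level sets and its weighted version are
\[
H[F]:=\dv\frac{\nabla F}{|\nabla F|},\qquad H_\a[F]:=H[F]+\nabla\log\a\cdot\frac{\nabla F}{|\nabla F|}.
\]

\begin{lem}\label{lem:touch}
Suppose that, near a point $p\in\partial E$, the weight $\a$ is smooth, $E$ is $\a$-minimizing, and $F$ is $C^2$ with $\nabla F(p)\neq0$. If $F|_{\partial E}$ has a local maximum at $p$, then $H_\a[F](p)\leq0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:touch}]
A tangent cone to $\partial E$ at $p$ lies in a half-space, so it is a hyperplane and $p$ is a regular point \cite[\S36]{Si83}. The mean curvature vector of $\partial E$ is the normal part of $\nabla\log\a$, and $\nabla F(p)$ is normal to $\partial E$. Hence $0\geq\Delta_{\partial E}F(p)=|\nabla F|\,H_\a[F](p)$.
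\end{proof}

We call a function \emph{axial} if it depends only on $(r,y)$, and on axial functions we define
\[
\Ll:=\partial_r^2+\frac2r\,\partial_r+\Delta_y .
\]
If $r$ is read as the radial variable of $\R^3$ instead of $\R^8$, then $\Ll$ is the Laplacian of $\R^{3+\ell}$. The profiles will belong to the set
\[
\X:=\{h\in C^\infty(B_1):\ h\text{ is axial},\ \ \Ll h=0\text{ and }|h|\leq r^{-1/2}\text{ for }r>0\}.
\]

\begin{lem}\label{lem:X}
The set $\X$ is convex and compact in $C^\infty_{loc}(B_1)$. Every axial $C^2$ function on $B_1\cap\{r>0\}$ with $\Ll h=0$ and $|h|\leq r^{-1/2}$ extends to an element of $\X$. Moreover, there is $C_0=C_0(n)\geq1$ such that $|h(0)|\leq C_0$ for all $h\in\X$, and
\begin{equation}\label{eqn:harnack}
\sup_{B_{1/4}}|h-h'|\leq C_0\,|h(0)-h'(0)|\qquad\text{if }h,h'\in\X\text{ and }h\leq h'.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:X}]
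We work in $\R^{3+\ell}$. Cutting off a test function at distance $\sigma$ from the axis produces an error of at most $C\sigma^{-2}\int_0^{2\sigma}r^{-1/2}r^2\,dr=O(\sigma^{1/2})$. Hence $h$ is harmonic across the axis. It is then an analytic function of $(r^2,y)$, and so it is also smooth as a function on the unit ball of $\R^n$. Since $r^{-1/2}$ is integrable, the interior estimates for harmonic functions give the compactness and the bound on $h(0)$. Finally, \eqref{eqn:harnack} is Harnack's inequality.
\end{proof}

\section{A geometric variational problem}\label{sec:plateau}

In this section all weights equal $1$ outside $B_{1/2}$. Problem \eqref{start} has a solution by the direct method. We shall not need to know whether it is unique. The next lemma is essentially contained in \cite{SWZ,JMN,Z}.

\begin{lem}\label{lem:plateau}
The solutions of \eqref{start} have the following properties.
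\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item If $E$ solves $(\star_t)$ and $E'$ solves $(\star_{t'})$ with $t\leq t'$, then $E\cup E'$ solves $(\star_t)$ and $E\cap E'$ solves $(\star_{t'})$.
\item Let $\a_j\to\a$ uniformly, let $t_j\to t$, and let $E_j$ solve $(\star_{t_j})$ for $\a_j$. Then a subsequence of $E_j$ converges in $L^1_{loc}$ to a solution of $(\star_t)$ for $\a$.
\item If $E$ solves $(\star_t)$, then $\partial E\cap\partial\Omega\subset\{g=t\}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:plateau}]
The union and the intersection are admissible for the respective problems, so (i) follows from \ref{P1}.

Problem \eqref{start} amounts to minimizing, over subsets $F$ of $\Omega$, the $L^1$-lower semicontinuous functional
\[
J_{\a,t}(F):=\P_\a(F,\Omega)+\int_{\partial\Omega}|\chi_F-\chi_{\{g>t\}}|\,d\Hh^{n-1},
\]
where $\chi_F$ is evaluated by its inner trace. The level sets of $g|_{\partial\Omega}$ are $\Hh^{n-1}$-null. Therefore $J_{\a_j,t_j}\to J_{\a,t}$ uniformly on families of sets of bounded perimeter, and (ii) follows by $BV$ compactness.

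For (iii), let $p\in\partial\Omega$ with $g(p)<t$. In a small ball around $p$ the set $E$ is contained in $\bar\Omega$. Since $\Omega$ is convex and $\a=1$ near $p$, intersecting a local competitor with $\Omega$ does not increase its perimeter. Thus $E$ is minimizing near $p$ without any constraint. If $p\in\partial E$, then Lemma~\ref{lem:touch} with $F=|z|^2$ gives $n-1\leq0$, which is absurd. If $g(p)>t$ we argue with the complement of $E$.
\end{proof}

Symmetry of the data is inherited by every solution; compare \cite{La}.

\begin{lem}\label{lem:invariant}
If $\a$ is invariant, then so is every solution $E$ of \eqref{start}.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:invariant}]
Let $p=(x',x'',y)\in\Omega$ be a point of the reduced boundary of $E$, with outer normal $\nu$. Let $R\in SO(4)\times SO(4)$ fix $p$. By Lemma~\ref{lem:plateau}(i), the set $E\cap RE$ is $\a$-minimizing in $\Omega$. Its blow-up at $p$ is the wedge $\{z\cdot\nu<0,\ z\cdot R\nu<0\}$, which minimizes perimeter only if $R\nu=\pm\nu$. The stabilizer of $p$ is connected, so it fixes $\nu$. Hence $\nu=(c'x',c''x'',\nu_y)$ for some $c',c''\in\R$, and this vector is orthogonal to the orbit of $p$. It follows that $X\cdot D\chi_E=0$ in $\Omega$ for every infinitesimal generator $X$ of the action, which proves the lemma.
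\end{proof}

\section{Minimizers close to the Simons cylinder}\label{sec:cone}

We parametrize the weights by the first order displacement that they produce. For an axial function $W$ and for $\e>0$ we set
\begin{equation}\label{eqn:b}
b[W]:=\frac{g}{4r^3}\,\Ll W,\qquad \a_{\e,W}:=\exp(\e\, b[W]).
\end{equation}

\begin{defn}\label{def:admissible}
A family $\W$ of axial functions in $C^2_c(B_{1/4})$ is \emph{admissible} if it is bounded in $C^m(\{r\geq\sigma\})$ for all $m\geq0$ and $\sigma>0$, if each $b[W]$ extends continuously to the axis, and if there is $M\geq1$ such that
\[
|W|+|\nabla W|+|D^2W|+|b[W]|+r|\nabla b[W]|\leq M\qquad\text{for all }W\in\W\text{ and }r>0.
\]
\end{defn}

We fix an admissible family $\W$ for the rest of this section. Closeness to $\Cc$ will be measured by the functions
\[
G:=r^{3/2}g,\qquad Z_{\e,W}:=\frac{G}{\e}-r^{1/2}W.
\]
Note that $G$ is homogeneous of degree $7/2$ and does not depend on $y$. Exchanging $x'$ with $x''$ and replacing $W$ by $-W$ preserves $\a_{\e,W}$, and it changes the signs of $G$ and $Z_{\e,W}$. Each upper bound for $G$ or $Z_{\e,W}$ proved below therefore comes with the corresponding lower bound.

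\subsection{Barriers}

Let $\xi:=g/r^2\in[-1,1]$. From $|\nabla g|=2r$, $x\cdot\nabla g=2g$ and $\Delta g=0$ we compute
\begin{gather*}
|\nabla G|^2=r^5\big(4+\tfrac{33}4\xi^2\big),\qquad \Delta G=\tfrac{69}4\,r^{3/2}\xi,\\
D^2G(\nabla G,\nabla G)=r^{13/2}\xi\big(68+\tfrac{627}{16}\xi^2\big).
\end{gather*}
Consequently,
\begin{equation}\label{eqn:HG}
rH[G]=\xi\,\frac{1+\frac{825}8\xi^2}{(4+\frac{33}4\xi^2)^{3/2}}\geq\frac{\xi}{43}\qquad\text{where }G>0.
\end{equation}
Near the axis this inequality leaves room for perturbations.

\begin{lem}\label{lem:barrier}
For every $\Lambda\geq M$ there is $r_\Lambda>0$ with the following property. Let $W\in\W$ and $\e>0$, and let $E$ be $\a_{\e,W}$-minimizing near a point $p\in\partial E$ with $0<r(p)\leq r_\Lambda$. Let $\psi$ be $C^2$ near $p$, and suppose that at $p$
\[
G\geq\e/\Lambda,\qquad r|\nabla\psi|+r^2|D^2\psi|\leq\Lambda r^{1/2}.
\]
Then $(G/\e-\psi)|_{\partial E}$ does not have a local maximum at $p$.
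\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
All quantities are evaluated at $p$. Since $G=\xi r^{7/2}$, we have $\xi>0$ and $\e\leq\Lambda\xi r^{7/2}$. Let $F=G-\e\psi$. The number $rH[F]$ is a smooth function of the pair $(r^{-5/2}\nabla F,\,r^{-3/2}D^2F)$ as long as the first entry is nonzero. The corresponding pair for $G$ is bounded, and its first entry has length at least $2$. The two pairs differ by at most $\e r^{-7/2}\Lambda r^{1/2}\leq\Lambda^2\xi r^{1/2}$. Moreover, $\a=\a_{\e,W}$ satisfies $r|\nabla\log\a|\leq M\e\leq\Lambda^2\xi r^{7/2}$. For small $r_\Lambda$ we deduce that $\nabla F\neq0$ and, by \eqref{eqn:HG}, that
\[
rH_\a[F]\geq\xi\big(\tfrac1{43}-C(n)\Lambda^2r^{1/2}\big)>0.
\]
Now apply Lemma~\ref{lem:touch}.
\end{proof}

Away from the axis we linearize. In the coordinates
\[
\rho:=\frac{|x'|+|x''|}{\sqrt2},\qquad w:=\frac{|x'|-|x''|}{\sqrt2}
\]
we have $g=2\rho w$ and $r^2=\rho^2+w^2$, and the volume of an orbit is proportional to $(\rho^2-w^2)^3$. Let $b=b[W]$ and $\a=\a_{\e,W}$. On an invariant graph $w=f(\rho,y)$ we then have
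\begin{multline}\label{eqn:graph}
\sqrt{1+|\nabla f|^2}\;H_\a[w-f]=-\Big(\delta_{ij}-\frac{f_if_j}{1+|\nabla f|^2}\Big)f_{ij}\\
-\frac{6(f+\rho f_\rho)}{\rho^2-f^2}+\e\,(\partial_wb-\nabla f\cdot\nabla b),
\end{multline}
where the gradients and the indices refer to the variables $(\rho,y)$. By \eqref{eqn:b}, $\partial_wb=\Ll W/(2\rho^2)$ at $w=0$. Furthermore,
\[
\Big(\partial_\rho^2+\frac6\rho\,\partial_\rho+\frac6{\rho^2}+\Delta_y\Big)\frac{v}{\rho^2}=\frac{\Ll v}{\rho^2},
\]
with $\rho$ in the role of $r$. Thus, if $f=\e v/(2\rho^2)$, then
\begin{equation}\label{eqn:linear}
H_\a[w-f]=-\frac{\e}{2\rho^2}\,\Ll(v-W)+O(\e^2).
\end{equation}
The error is uniform for $W\in\W$, for $v$ bounded in $C^2$, and for $\rho$ in a compact subset of $(0,\infty)$.

\begin{defn}\label{def:trapped}
Let $\e>0$ and $W\in\W$. A set $E$ is \emph{$(\e,W)$-trapped} if it is invariant and $\a_{\e,W}$-minimizing in $B_1$, and if
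\begin{gather}
|Z_{\e,W}|\leq1\quad\text{on }\partial E\cap B_1,\label{eqn:trap1}\\
\{g>1/4\}\cap B_1\subset E\cap B_1\subset\{g\geq-1/4\}.\label{eqn:trap2}
\end{gather}
\end{defn}

Condition \eqref{eqn:trap1} implies that
\begin{equation}\label{eqn:Gbound}
|G|\leq(M+1)\e\quad\text{on }\partial E\cap B_1,
\end{equation}
while \eqref{eqn:trap2} only records on which side of $\Cc$ the set lies. In using it we shall recall that the sets $\{\pm g>c\}\cap B_R$ are connected for $0\leq c<R^2$. It is essential that the constant in \eqref{eqn:trap1} does not depend on $M$.

\begin{prop}\label{prop:start}
If $\e$ is small enough, depending only on $\W$, then for all $W\in\W$ and $|t|\leq\e/2$, every solution $E$ of \eqref{start} for the weight $\a_{\e,W}$ is $(\e,W)$-trapped.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:start}]
The set $E$ is invariant by Lemma~\ref{lem:invariant}. Let $\Sigma=\partial E\cap\bar\Omega$ and $Z=Z_{\e,W}$. By Lemma~\ref{lem:plateau}(iii), we have $|Z|=|G|/\e\leq1/2$ on $\Sigma\cap\partial\Omega$. If $G|_\Sigma$ attains a positive maximum in $\Omega$, then Lemma~\ref{lem:touch} and \eqref{eqn:HG} give $G\leq\xi\leq43M\e$ at the maximum point. Hence
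\[
|G|\leq43M\e\quad\text{and}\quad|Z|\leq44M\qquad\text{on }\Sigma.
\]
For small $\e$, the connected sets $\{\pm g>1/4\}\cap B_2$ therefore miss $\partial E$. As $E=\{g>t\}$ outside $\bar\Omega$, this proves \eqref{eqn:trap2}.

Suppose that $m:=\max_\Sigma Z>1$. The maximum is attained at some $p\in\Omega$, and $r(p)>0$ because $Z$ vanishes on the axis. The function $\psi=r^{1/2}W$ satisfies the derivative bounds of Lemma~\ref{lem:barrier} in $B_1$ with $\Lambda=C(n)M\geq2$. Also, $G(p)\geq\e/2$ if $r(p)\leq(2M)^{-2}$. That lemma therefore shows that $r(p)\geq\min\{r_\Lambda,(2M)^{-2}\}$.

By the implicit function theorem, the level set $\{Z=m\}$ is then, near $p$, a graph $w=\e v/(2\rho^2)$ with
\[
v=W+m\rho^{-1/2}+O(\e)\quad\text{in }C^2,
\]
and $Z$ increases with $w$. Since $\Ll\rho^{-1/2}=-\frac14\rho^{-5/2}$, formula \eqref{eqn:linear} gives
\[
H_\a[Z](p)=\tfrac18\,\e m\rho^{-9/2}+O(\e^2)>0
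\]
for small $\e$. This contradicts Lemma~\ref{lem:touch}. Thus $Z\leq1$ on $\Sigma$, and likewise $Z\geq-1$.
\end{proof}

\subsection{Harmonic profiles}

We next identify the limits of trapped sets as $\e\to0$. The convergence is uniform up to the axis, although we know nothing about the structure of the sets there.

\begin{lem}\label{lem:blowup}
Let $E_j$ be $(\e_j,W_j)$-trapped, with $\e_j\to0$, and put $Z_j=Z_{\e_j,W_j}$. Then $E_j\to\{g>0\}$ in $L^1(B_1)$. Along a subsequence there is $h\in\X$ such that
\begin{equation}\label{eqn:blowup}
\sup_{\partial E_j\cap B_R}|Z_j-r^{1/2}h|\longrightarrow0\qquad\text{for every }R<1.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
By \eqref{eqn:Gbound}, every compact subset of $B_1\setminus\Cc$ misses $\partial E_j$ for large $j$. Together with \eqref{eqn:trap2} and connectedness, this gives the first assertion. Passing to a subsequence, we may assume that $W_j\to W$ uniformly, and in $C^\infty_{loc}(\{r>0\})$.

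We first work away from the axis. By \ref{P3}, in any compact subset of $B_1\cap\{r>0\}$ and for large $j$, the set $E_j$ is given by $w>f_j(\rho,y)$, where $f_j\to0$ in $C^{1,\beta}_{loc}$. The right side of \eqref{eqn:graph} vanishes for $f=f_j$. We regard this as a linear elliptic equation for $f_j$. Its coefficients are locally bounded in $C^{0,\beta}$, and its inhomogeneous term is locally $O(\e_j)$ in $C^{0,\beta}$. Moreover, $f_j=O(\e_j)$ locally, by \eqref{eqn:Gbound}. The Schauder estimates show that, along a subsequence,
\[
2\rho^2f_j/\e_j\longrightarrow v\qquad\text{in }C^2_{loc}(\{\rho>0,\ \rho^2+|y|^2<1\}).
\]
We view $v$ as an axial function and put $h:=v-W$. By \eqref{eqn:linear}, $\Ll h=0$ for $r>0$. On the graph of $f_j$ we have $G=2\rho r^{3/2}f_j$. Hence $Z_j-r^{1/2}h\to0$ on $\partial E_j$, uniformly on compact subsets of $B_1\cap\{r>0\}$. In particular $|h|\leq r^{-1/2}$, so $h\in\X$ by Lemma~\ref{lem:X}. Thus $v=W+h$ is locally bounded in $B_1$.

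It remains to treat a neighborhood of the axis. Fix $R<R'<1$ and $\tau>0$. Take a smooth function $\varphi(y)\geq0$ with $\varphi=0$ for $|y|\leq R$ and $\varphi=M+1$ for $|y|\geq R'$. Choose $\Lambda\geq\max\{M,1/\tau\}$ so that $\psi=\varphi$ satisfies the derivative bounds of Lemma~\ref{lem:barrier} in $B_1$. Then choose $\sigma\leq r_\Lambda$ so small that
\[
U:=\{r\leq\sigma,\ |y|\leq R'\}\subset B_1,\qquad \sigma^{1/2}\Big(M+\sup_U|h|\Big)<\tau .
\]
Consider $G/\e_j-\varphi$ on $\partial E_j\cap U$. Where $|y|=R'$ it is nonpositive, by \eqref{eqn:Gbound}. Where $r=\sigma$ it is at most $\tau$ for large $j$, by the convergence already proved. If its maximum exceeded $\tau$, it would be attained at an interior point of $U$ with $G>\tau\e_j$, and hence with $r>0$. Lemma~\ref{lem:barrier} forbids this. Combining this with the corresponding lower bound, we find that $|G|\leq\tau\e_j$ on $\partial E_j\cap B_R\cap\{r\leq\sigma\}$ for large $j$. On that set, therefore, $|Z_j-r^{1/2}h|\leq2\tau$. As $\tau$ was arbitrary, \eqref{eqn:blowup} follows.
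\end{proof}

\begin{defn}
An \emph{$\eta$-profile} of an $(\e,W)$-trapped set $E$ is a function $h\in\X$ such that $|Z_{\e,W}-r^{1/2}h|\leq\eta$ on $\partial E\cap B_{1/2}$.
\end{defn}

\begin{prop}\label{prop:profile}
For every $\delta>0$ there are $\eta\in(0,\delta]$ and $\e_*>0$ such that the following holds for all $\e\leq\e_*$ and $W\in\W$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item Every $(\e,W)$-trapped set has an $\eta$-profile.
\item Let $E$ and $E'$ be $(\e,W)$-trapped, and suppose that $E\cup E'$ is $\a_{\e,W}$-minimizing in $B_1$. Then any $\eta$-profiles $h$ of $E$ and $h'$ of $E'$ satisfy
\[
\sup_{B_{1/4}}|h-h'|\leq C_0|h(0)-h'(0)|+\delta.
\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
We begin with (ii). If no choice of $\eta$ and $\e_*$ works, there are $\e_j,\eta_j\to0$, functions $W_j\in\W$, and sets $E_j,E_j'$ with $\eta_j$-profiles $h_j,h_j'$ that violate the inequality. Since $\partial(E_j\cup E_j')\subset\partial E_j\cup\partial E_j'$, the union is also $(\e_j,W_j)$-trapped. Apply Lemma~\ref{lem:blowup} to $E_j$, $E_j'$ and $E_j\cup E_j'$, and call the limits $h$, $h'$ and $h''$.

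Away from the axis the union is given by $w>\min\{f_j,f_j'\}$, so $h''=\min\{h,h'\}$. The nonnegative harmonic function $h-h''$ either vanishes identically or is positive everywhere. Accordingly $h\leq h'$ or $h'\leq h$, and in both cases the inequality in \eqref{eqn:harnack} holds.

On the other hand, every point of $\Cc\cap B_{1/2}$ is a limit of points of $\partial E_j$. By \eqref{eqn:blowup}, every limit point of $h_j$ in the compact set $\X$ agrees with $h$ on $\Cc\cap B_{1/2}$. Being axial, it agrees with $h$ on $B_{1/2}$. Thus $h_j\to h$, and likewise $h_j'\to h'$, uniformly on $B_{1/4}$. This contradicts the choice of $h_j$ and $h_j'$, and proves (ii).

With $\eta$ now fixed, (i) follows from Lemma~\ref{lem:blowup} after decreasing $\e_*$.
\end{proof}

\section{Construction of the weight}\label{sec:weight}

Let $n,k,\alpha,s$ be as in Theorem~\ref{thm:main}, and fix $\kappa$ with
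\begin{equation}\label{eqn:kappa}
k+\alpha<\kappa<n-11-s.
\end{equation}
For small $\lambda>0$ put
\[
\theta:=\lambda^{3+\kappa},\qquad L:=\lceil\lambda^{-s}\rceil,\qquad N:=L\,\lceil16C_0^2/\theta\rceil .
\]
The ball $B_{1/4}$ contains at least $c(n)\lambda^{-\ell}$ disjoint closed balls of radius $3\lambda$ centered on the axis. We have $N\leq C(n)\lambda^{-(3+\kappa+s)}$, and $3+\kappa+s<\ell$ by \eqref{eqn:kappa}. We may therefore fix $\lambda$, and points $p_i=(0,y_i)$ for $i=1,\dots,N$, such that the balls $\bar B_{3\lambda}(p_i)$ are disjoint and contained in $B_{1/4}$. This is the only use of the upper bound in \eqref{eqn:kappa}.

Cover $[-C_0,C_0]$ by $N/L$ closed intervals of length $\theta/(8C_0)$, and list each of them $L$ times. We obtain intervals $I_1,\dots,I_N$ such that
\begin{equation}\label{eqn:cover}
\text{for every $h\in\X$ there are at least $L$ indices $i$ with $h(0)\in I_i$.}
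\end{equation}

\subsection{Cutting off a profile}

An ordinary cutoff of $h\in\X$ would lead to an unbounded function $b$ in \eqref{eqn:b}. We correct it to infinite order along the axis.

\begin{lem}\label{lem:cutoff}
For each $i$ there is a map $T_i$ from $\X$ to the axial functions in $C_c^\infty(B_{3\lambda}(p_i))$ such that $T_ih=h$ on $B_\lambda(p_i)$ and $b[T_ih]\in C^\infty(\R^n)$. The maps $h\mapsto T_ih$ and $h\mapsto b[T_ih]$ are continuous from $\X$ to $C^\infty(\R^n)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\lambda]$ and to $0$ on $[2\lambda,\infty)$. Put $\chi(y)=\zeta(|y-y_i|)$, $h_0(y)=h(0,y)$, and $c_j=(-1)^j/(2j+1)!$. For any smooth $\phi(y)$ we have
\[
\Ll(r^{2j}\phi)=2j(2j+1)r^{2j-2}\phi+r^{2j}\Delta_y\phi.
\]
Hence the formal series $\sum_jc_jr^{2j}\Delta_y^j\phi$ is annihilated by $\Ll$, and for $\phi=h_0$ it is the Taylor series of $h$ in $r$. Define
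\[
T_ih:=\zeta(r)\chi(y)h+\sum_{j\geq1}c_j\,\zeta(r/\sigma_j)\,r^{2j}\big(\Delta_y^j(\chi h_0)-\chi\Delta_y^jh_0\big).
\]
Since $\X$ is compact, we can choose $\sigma_j\in(0,1]$, independently of $h$, so that the $j$-th term has $C^j$ norm at most $2^{-j}$. The series then converges in $C^\infty$, uniformly in $h$. Its terms vanish for $|y-y_i|<\lambda$, so $T_ih=h$ on $B_\lambda(p_i)$. The support of $T_ih$ lies in $\{r\leq2\lambda,\ |y-y_i|\leq2\lambda\}\subset B_{3\lambda}(p_i)$.

The Taylor series of $T_ih$ in $r$ is $\sum_jc_jr^{2j}\Delta_y^j(\chi h_0)$. Therefore $\Ll T_ih$ vanishes to infinite order on the axis. On functions with this property, multiplication by $g/r^3$ is continuous in $C^\infty$, by Taylor's theorem.
\end{proof}

\subsection{A compact family of weights}

Let $S_i(z):=p_i+\lambda z$. For a finite word $\omega=i_1\cdots i_j$ in the letters $1,\dots,N$, let $|\omega|=j$ and $S_\omega=S_{i_1}\circ\dots\circ S_{i_j}$. The empty word $\emptyset$ is allowed, and $S_\emptyset$ is the identity. The balls $S_\omega(B_1)$ with $|\omega|=j$ are disjoint and have radius $\lambda^j$. As $j\to\infty$, their union decreases to a Cantor set $K$ in the axis.

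Let $\Q$ be the set of families $q=(q_\omega)$ of elements of $\X$, indexed by the nonempty words. With the product topology, $\Q$ is a compact, convex, metrizable subset of a locally convex space. For $q\in\Q$ and a word $\omega$ we define
\begin{equation}\label{eqn:W}
W^q_\omega:=-\sum_{j\geq0}\ \theta^j\sum_{|\tau|=j}\ \sum_{i=1}^N\,(T_i\,q_{\omega\tau i})\circ S_\tau^{-1}.
\end{equation}

\begin{lem}\label{lem:family}
The functions $W^q_\omega$ form an admissible family $\W$. The functions $b[W^q_\omega]$ are uniformly bounded in $C^{k,\alpha}(\R^n)$ and are smooth outside $K$. Both $W^q_\omega$ and $b[W^q_\omega]$ depend continuously on $q$ in the supremum norm. Finally, on $B_1$ we have
\begin{equation}\label{eqn:recursion}
(W^q_\omega+q_{\omega i})\circ S_i=\theta\,W^q_{\omega i},\qquad b[W^q_\omega]\circ S_i=\lambda^\kappa\,b[W^q_{\omega i}].
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
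Let $V_j$ be the $j$-th term of the outer sum in \eqref{eqn:W}. Its summands have disjoint supports, contained in the balls $S_\tau(B_{1/4})$ with $|\tau|=j$. In particular the series is locally finite outside $K$, and $V_j$ vanishes for $r\geq\lambda^j$. By \eqref{eqn:b},
\[
b[V\circ S_\tau^{-1}]=\lambda^{-3|\tau|}\,b[V]\circ S_\tau^{-1}
\]
for every axial $V$. Lemma~\ref{lem:cutoff} and the compactness of $\X$ now give, for all $m\geq0$,
\[
\|V_j\|_{C^m}\leq C_m\lambda^{j(3+\kappa-m)},\qquad\|b[V_j]\|_{C^m}\leq C_m\lambda^{j(\kappa-m)},
\]
with $C_m$ independent of $j$, $q$ and $\omega$. It follows that $r|\nabla b[V_j]|\leq C\lambda^{j\kappa}$ and, by interpolation, that $\|b[V_j]\|_{C^{k,\alpha}}\leq C\lambda^{j(\kappa-k-\alpha)}$. Summing over $j$ proves admissibility and the $C^{k,\alpha}$ bound. The series converge uniformly in $q$, which gives the continuous dependence.

On $S_i(B_1)=B_\lambda(p_i)$ we have $V_0=-q_{\omega i}$, and for $j\geq1$ only the words $\tau$ that begin with $i$ contribute. This is the first identity in \eqref{eqn:recursion}. The second follows from it, because $\Ll q_{\omega i}=0$.
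\end{proof}

We apply \S\ref{sec:cone} to this family. Let $\eta$ and $\e_*$ be given by Proposition~\ref{prop:profile} for
\[
\delta:=\lambda^{1/2}\theta/8.
\]
Fix $\e_0\leq\e_*$ so small that Proposition~\ref{prop:start} applies with $\e=\e_0$, that
\begin{equation}\label{eqn:eps}
(M+1)\e_0<(\lambda/2)^{7/2},
\end{equation}
and that all the weights
\[
\a^q:=\exp\big(\e_0\,b[W^q_\emptyset]\big),\qquad q\in\Q,
\]
satisfy $\|\a^q-1\|_{C^{k,\alpha}}<\gamma$. Every $\a^q$ then has the properties in Theorem~\ref{thm:main}(i).

Put $t_0:=\e_0/2$. Let $\F(q)$ be the collection of all solutions of all the problems \eqref{start} with $|t|\leq t_0$, for the weight $\a^q$. For $E\in\F(q)$ and a word $\omega$, set
\[
E^\omega:=S_\omega^{-1}(E),\qquad\e_\omega:=\e_0\lambda^{\kappa|\omega|}.
\]
By \eqref{eqn:recursion}, $\a^q\circ S_\omega=\a_{\e_\omega,W^q_\omega}$ on $B_1$. Hence $E^\omega$ is minimizing in $B_1$ for this weight, and it is invariant by Lemma~\ref{lem:invariant}. We say that $E$ is \emph{trapped at $\omega$} if $E^\omega$ is $(\e_\omega,W^q_\omega)$-trapped.

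\subsection{The fixed point}\label{sec:fixed}

We now choose $q$ so that each $q_{\omega i}$ is close to the profiles it is meant to cancel. For $q\in\Q$, a word $\omega$ and a letter $i$, define
\begin{multline*}
\Y_{\omega i}(q):=\{h\in\X:\ h(0)\in I_i,\text{ and $h$ is an $\eta$-profile of $E^\omega$}\\
\text{for some $E\in\F(q)$ that is trapped at $\omega$}\}.
\end{multline*}
This set may be empty.

\begin{prop}\label{prop:fixed}
There is $q\in\Q$ such that, for all $\omega$ and $i$,
\[
\sup_{B_{1/4}}|h-q_{\omega i}|\leq\theta/2\qquad\text{for every }h\in\Y_{\omega i}(q).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Fix $\omega$ and $i$. Write $\Y=\Y_{\omega i}$, and let $\|\cdot\|$ be the supremum over $B_{1/4}$. By Lemma~\ref{lem:plateau}(i), the union of two members of $\F(q)$ is $\a^q$-minimizing in $\Omega$. So Proposition~\ref{prop:profile}(ii) gives
\begin{equation}\label{eqn:diam}
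\|h-h'\|\leq C_0\,\frac{\theta}{8C_0}+\delta\leq\frac\theta4\qquad\text{for all }h,h'\in\Y(q).
\end{equation}

Next we check that $\Y$ has closed graph. Let $q^j\to q$ and $h_j\to h$, with $h_j\in\Y(q^j)$, and let $E_j\in\F(q^j)$ be corresponding sets. By Lemmas~\ref{lem:family} and~\ref{lem:plateau}(ii), a subsequence of $E_j$ converges in $L^1_{loc}$ to some $E\in\F(q)$. Condition \eqref{eqn:trap2} passes from $E_j^\omega$ to $E^\omega$. Every point of $\partial E^\omega\cap B_1$ is a limit of points of $\partial E_j^\omega$, and $W_\omega^{q^j}\to W^q_\omega$ uniformly. Hence \eqref{eqn:trap1} and the inequality defining an $\eta$-profile also pass to the limit. Since $I_i$ is closed, $h\in\Y(q)$.

For each $q$ choose $h^q\in\Y(q)$, or put $h^q=0$ if $\Y(q)$ is empty. Then $q$ has an open neighborhood $U_q$ such that
\[
\|h-h^q\|<\theta/2\qquad\text{for all }q'\in U_q\text{ and }h\in\Y(q').
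\]
Otherwise the compactness of $\X$ and the closed graph would produce $h\in\Y(q)$ with $\|h-h^q\|\geq\theta/2$. This is impossible if $\Y(q)$ is empty, and it contradicts \eqref{eqn:diam} if not.

Cover $\Q$ by finitely many of these neighborhoods $U_{q^1},\dots,U_{q^m}$. Take a subordinate continuous partition of unity $\phi_1,\dots,\phi_m$, and define
\[
\Phi_{\omega i}(q):=\sum_{j=1}^m\phi_j(q)\,h^{q^j}\in\X .
\]
The map $\Phi_{\omega i}$ is continuous. By convexity, $\|h-\Phi_{\omega i}(q)\|\leq\theta/2$ for all $q\in\Q$ and $h\in\Y_{\omega i}(q)$.

The maps $\Phi_{\omega i}$ are the components of a continuous map $\Phi:\Q\to\Q$. By Tychonoff's theorem \cite{Ty}, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. Any fixed point of $\Phi$ has the required property.
\end{proof}

\section{Proof of the main Theorem~\ref{thm:main}}\label{sec:proof}

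Let $q$ be given by Proposition~\ref{prop:fixed}, and let $\a:=\a^q$. We abbreviate $Z_\omega:=Z_{\e_\omega,W^q_\omega}$. For this weight, trapping passes from each scale to the next.

\begin{lem}\label{lem:step}
If $E\in\F(q)$ is trapped at $\omega$, then $E$ is trapped at $\omega i$ for at least $L$ letters $i$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
By Proposition~\ref{prop:profile}(i), the set $E^\omega$ has an $\eta$-profile $h$. By \eqref{eqn:cover}, there are at least $L$ letters $i$ with $h(0)\in I_i$. Fix one of them. Then $h\in\Y_{\omega i}(q)$, so $|h-q_{\omega i}|\leq\theta/2$ on $B_{1/4}$. As $r\leq\lambda$ on $B_\lambda(p_i)$, we obtain
\[
|Z_\omega-r^{1/2}q_{\omega i}|\leq\eta+\lambda^{1/2}\theta/2\leq\lambda^{1/2}\theta\qquad\text{on }\partial E^\omega\cap B_\lambda(p_i).
\]
We have $G\circ S_i=\lambda^{7/2}G$ and $\e_{\omega i}=\theta\lambda^{-3}\e_\omega$. Together with \eqref{eqn:recursion}, this gives on $B_1$
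\[
(Z_\omega-r^{1/2}q_{\omega i})\circ S_i=\frac{\lambda^{7/2}G}{\e_\omega}-\lambda^{1/2}r^{1/2}\,\theta\,W^q_{\omega i}=\lambda^{1/2}\theta\,Z_{\omega i}.
\]
Hence $|Z_{\omega i}|\leq1$ on $\partial E^{\omega i}\cap B_1$, which is \eqref{eqn:trap1}.

By \eqref{eqn:Gbound} and \eqref{eqn:eps}, the two connected sets $\{\pm g>\lambda^2/4\}\cap B_1$ miss $\partial E^\omega$. By \eqref{eqn:trap2} for $E^\omega$, the first is contained in $E^\omega$ and the second is disjoint from it. Since $g\circ S_i=\lambda^2g$, condition \eqref{eqn:trap2} holds for $E^{\omega i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) was arranged in \S\ref{sec:weight}. Let $E\in\F(q)$. By Proposition~\ref{prop:start}, $E$ is trapped at the empty word. Lemma~\ref{lem:step} then provides a tree $\mathcal T$ of words, rooted at $\emptyset$, such that each word of $\mathcal T$ has exactly $L$ successors and $E$ is trapped at every word of $\mathcal T$. Define the compact set
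\[
K_E:=\bigcap_{j\geq1}\ \bigcup_{\omega\in\mathcal T,\ |\omega|=j}S_\omega(\bar B_1)\subset B_{1/4}.
\]
It carries a probability measure $\mu$ that gives mass $L^{-j}\leq\lambda^{js}$ to each ball in the $j$-th union. A ball of radius $\lambda^j$ meets at most $C(n)$ of these disjoint balls. Hence $\mu(B_\sigma(z))\leq C\sigma^s$ for all $z$ and $\sigma$, and so $\Hh^s(K_E)>0$.

Let $p\in K_E$. For every $j\geq0$ there is $\omega_j\in\mathcal T$ of length $j$ with $p\in S_{\omega_j}(B_{1/4})$. Then $B_{\lambda^j/2}(p)\subset S_{\omega_j}(B_1)$, and rescaling \eqref{eqn:Gbound} gives
\[
|G|\leq(M+1)\e_0\lambda^{j(7/2+\kappa)}\qquad\text{on }\partial E\cap B_{\lambda^j/2}(p).
\]
Since $p$ lies on the axis, this implies
\begin{equation}\label{eqn:decay}
|G(z-p)|\leq C|z-p|^{7/2+\kappa}\qquad\text{for }z\in\partial E\cap B_{1/2}(p).
\end{equation}
Therefore every compact subset of $\R^n\setminus\Cc$ misses the boundary of $(E-p)/\sigma$ once $\sigma$ is small.

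To identify the two sides, fix points $P^\pm\in B_1$ with $\pm g(P^\pm)>1/4$. By \eqref{eqn:trap2}, $S_{\omega_j}(P^+)\in E$ and $S_{\omega_j}(P^-)\notin E$. For $\lambda^{j+1}\leq\sigma\leq\lambda^j$, the points $(S_{\omega_j}(P^\pm)-p)/\sigma$ stay in fixed compact subsets of the connected open sets $\{\pm g>0\}$. We conclude that $(E-p)/\sigma\to\{g>0\}$ in $L^1_{loc}(\R^n)$ as $\sigma\to0$. Thus $p\in\partial E$, and $\Cc$ is the unique tangent cone at $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LGP}]
Take the weight of Theorem~\ref{thm:main} with $\alpha=s=0$. It is of class $C^2$ and equals $1$ near $\partial\Omega$, so the ball satisfies the barrier condition of \cite{JMN,Z}. For every continuous datum, problem \eqref{aLGP} therefore has a unique minimizer \cite[Thms.~1.1 and~1.2]{JMN}, and this minimizer is continuous on $\bar\Omega$ \cite[Thm.~1.1]{Z}. Each of its superlevel sets minimizes $\P_\a$ for the boundary condition given by the corresponding superlevel set of the datum \cite[\S\S2--3]{JMN}.

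For the datum $g$, the set $\{u\geq t\}$, extended by $\{g>t\}$ outside $\bar\Omega$, thus solves \eqref{start}. It is singular for $|t|\leq t_0$. For the last assertion take $\tilde g=\phi\circ g$, where $\phi$ is smooth, $\phi'>0$ on $(t_0/2,t_0)$, and $\phi'=0$ elsewhere. Every value in $(\min\tilde g,\max\tilde g)$ equals $\phi(t)$ for some $t\in(t_0/2,t_0)$. Since $\{\tilde g\geq\phi(t)\}=\{g\geq t\}$, the corresponding superlevel set again solves \eqref{start}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Take $\a$ and $t_0$ from Theorem~\ref{thm:main} with $k=n-12$ and $\alpha=s=0$. Mollifications of $\a$ satisfy the same $C^{n-12}$ bound. We claim that, for each $j$, every sufficiently fine mollification can serve as $\a_j$.

If not, there are mollifications converging to $\a$, and corresponding solutions $E_m$ of $(\star_{t_m})$ with $|t_m|\leq t_0$, whose boundaries are smooth in $B_{1/2}$ with $|A|\leq j$. By Lemma~\ref{lem:plateau}(ii), a subsequence converges to some $E\in\F(q)$. Let $p\in K_E$, and choose $p_m\in\partial E_m$ with $p_m\to p$. By the curvature bound, $\partial E_m$ contains a graph through $p_m$ over a disc of fixed radius, with uniform $C^2$ bounds. By \ref{P2}, a limit of these graphs is a $C^1$ hypersurface through $p$ contained in $\partial E$. By \eqref{eqn:decay}, its tangent hyperplane at $p$ is contained in $\Cc$. But $\Cc$ contains no hyperplane.
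\end{proof}

\end{document}
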